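\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G_{\mathrm m}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\gp}{\mathfrak p}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
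\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Step}[2]{\par\medskip\noindent\textbf{\boldmath Step #1: #2.}\enspace}
\newcommand{\Case}[2]{\par\medskip\noindent\textbf{\boldmath Case #1: #2.}\enspace}

\begin{document}

\title[Dense Orbits of Birational Maps of Tori]
{Existence and Propagation of Zariski Dense Orbits for Birational Maps of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Zariski dense orbit conjecture over $\Qbar$, together with the strongest orbit propagation conjecture of Pasten and Silverman, for families of birational maps of arbitrarily large dimension. They include multiplicative H\'enon maps $(x,y)\mapsto(y,R(y)/x)$ under explicit conditions on $R$, and Zamolodchikov's $Y$-system for every indecomposable symmetrizable Cartan matrix of indefinite type. No assumption is made on periodic points or on dynamical degrees. The main step shows that if the forward and backward basins at infinity together fit in no half-space of weights, then periodic subvarieties that enter the basins are invariant under a subtorus.
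\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T=\GG^N\subset\PP^N$, and let
\[
f:T\dashrightarrow T
\]
be a birational map defined over $\Qbar$. We ask whether some algebraic point has a Zariski dense orbit, and whether a single number field accounts for many such orbits. The first question is hard because $f$ may have infinitely many periodic subvarieties, of unbounded degree, and no counting argument prevents them from covering the countable set $T(\Qbar)$. We show that for certain maps the behavior at infinity controls these subvarieties, whatever their degree. We begin by making the two questions precise.

\begin{definition}
Let $\Iso(f)$ be the largest open set on which $f$ is an open immersion into $T$. A point $P$ is \emph{admissible} if $f^n(P)\in\Iso(f)$ for all $n\ge0$, and \emph{fully admissible} if it is admissible for both $f$ and $f^{-1}$. The map $f$ is \emph{fibered} if it has a non-constant invariant rational function. It is \emph{primitive} if no field $L\subset\Qbar(T)$ with $f^*L=L$ has transcendence degree strictly between $0$ and $N$.
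\end{definition}

\begin{definition}\label{def:prop}
We say that $f$ has the \emph{strong propagation property} if there is a number field $K$, over which $f$ is defined, such that for every proper closed set $Y\subset T$ there is a fully admissible point $P\in T(K)$ with
\[
\overline{\{f^n(P):n\ge0\}}=T
\quad\text{and}\quad
f^n(P)\notin Y\ \text{for all $n\in\ZZ$.}
\]
\end{definition}

The grand orbit of a fully admissible point is $\{f^n(P):n\in\ZZ\}$. So this property implies that any set of representatives for the dense grand orbits in $T(K)$ is Zariski dense. That is the statement (C3$\forall$) of Pasten and Silverman \cite{PS}, the strongest on their list.

\begin{conjecture}\label{conj}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Zariski dense orbits \cite{ABR,MS,Zhang})} If $f$ is not fibered, then some point of $T(\Qbar)$ has a well-defined Zariski dense orbit.
\item[(b)] \textup{(Propagation, after \cite{PS})} If there is such a point, then $f$ has the strong propagation property.
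\end{enumerate}
\end{conjecture}

Pasten and Silverman formulate propagation for morphisms and ask what happens for rational maps. We prove both parts of Conjecture~\ref{conj} for many maps of the following kind.

\begin{definition}
Let $R=(R_1,\dots,R_m)$ be non-zero rational functions of $y=(y_1,\dots,y_m)$. The associated \emph{multiplicative H\'enon map} of $\GG^m\times\GG^m$ is
\[
h_R(x,y)=\bigl(y,\,R(y)/x\bigr),
\]
where division is coordinatewise. Fix a primitive vector $u\in\ZZ^m$, for example $(1,\dots,1)$, and give $y_i$ the weight $u_i$. Let $R_i^{\rm top}$ be the quotient of the highest weight parts of the numerator and denominator of $R_i$. We say that $R$ has \emph{degree $d$} if $R_i^{\rm top}$ has weight $du_i$ for every $i$.
\end{definition}

Throughout, a monomial may have a non-zero constant coefficient and negative exponents.

\begin{theorem}\label{thm:intro}\leavevmode
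\begin{enumerate}
\item[(a)] Let $f$ be a composition of multiplicative H\'enon maps whose degrees, for a common $u$, are at least $2$ and not all equal to $2$. Suppose that all of the $R_i^{\rm top}$ are monomials, or that $f$ is primitive. Then $f$ is fibered or has the strong propagation property.
\item[(b)] Let $R_1,\dots,R_m$ be any pairwise non-proportional, irreducible, inhomogeneous polynomials of the same degree $d\ge3$. Then $h_R$ has the strong propagation property.
\item[(c)] Let $C$ be an indecomposable symmetrizable generalized Cartan matrix of indefinite type, let $A=(a_{ij})=2I-C$, and let $f$ be the map that iterates the $Y$-system
\[
Y_i(n+1)\,Y_i(n-1)=\prod_j\bigl(1+Y_j(n)\bigr)^{a_{ij}}.
\]
If $\det A=0$, then $f$ is fibered. Otherwise $f$ has the strong propagation property.
\item[(d)] For every birational map of $\PP^N$ over $\Qbar$, there is a number field $K$ such that any set of representatives for the grand orbits in $\PP^N(K)$ is Zariski dense. This is the statement \textup{(C2$\forall$)} of \cite{PS}.
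\end{enumerate}
\end{theorem}

\begin{proof}
(a,b) These are contained in Theorem~\ref{thm:henon}.

\noindent(c) This is Theorem~\ref{thm:Y}.

\noindent(d) Combine Proposition~\ref{prop:avoid} with weak approximation.
\end{proof}

\begin{remark}
We do not prove Conjecture~\ref{conj} in general. Our method needs an open set of orbits that escape to infinity, so it says nothing, for instance, about automorphisms of projective Calabi--Yau manifolds.
\end{remark}

Section~\ref{sec:notation} states the general criterion behind (a)--(c). Its geometric core is proved in Section~\ref{sec:rigid}. Section~\ref{sec:padic} supplies the $p$-adic arguments, and Section~\ref{sec:dense} finishes the proof of the criterion. Sections~\ref{sec:henon} and~\ref{sec:Y} contain the applications. An elementary lemma is left to Appendix~\ref{app}.

\begin{remark}[Earlier Work]
Conjecture~\ref{conj}(a) is known for maps with a fixed point whose multipliers are multiplicatively independent \cite{ABR}, and for birational maps whose dynamical degrees satisfy $\lambda_3<\lambda_1$ \cite{MX}. See \cite{MX,PS} for the other known cases, which include split maps, semiabelian varieties, and many maps in dimension at most three. The criterion of \cite{MX} never applies to $h_R$ when $m\ge2$. Indeed, $h_R$ is conjugate to its inverse, so $\lambda_i=\lambda_{2m-i}$, and log-concavity gives $\lambda_3\ge\lambda_1$. The criterion of \cite{ABR} fails at fixed points where a symplectic form is preserved, and a $Y$-system with $A$ symmetric and invertible preserves $\sum(A^{-1})_{ij}\,d\log x_i\wedge d\log y_j$.

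The statement (C3$\forall$) is proved in \cite{PS} for linear maps and simple abelian varieties, and by Pakovich \cite{Pak} for endomorphisms of $(\PP^1)^d$. Lu has proved (C2$\forall$) for endomorphisms of projective spaces and of abelian varieties; see \cite[\S1]{Pak}.
\end{remark}

\begin{remark}[Sources of the Method]
Playing the rationality of a tropical variety against a hyperbolic integer matrix goes back to Bergman \cite{Berg}, and is close in spirit to Masser's vanishing theorem \cite{Masser}. Xie \cite{Xie} used attracting behavior at infinity to find dense orbits in the affine plane. Our invariant cones resemble those in the sign stability theory of Ishibashi and Kano \cite{IK}, and orbit closures of related cluster maps are studied in \cite{LLMSS}. The forward basin alone does not suffice for us, since it may carry analytic first integrals. We remove that obstruction by bringing in the backward basin, through an algebraic analogue of Bochner's tube theorem.
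\end{remark}

\section{Notation, Definitions and Main Results}\label{sec:notation}

Let $k=\Qbar$, and fix a decomposition $T=S\times B$ into subtori with $\dim S\ge1$. Let $\Lambda$ be the character lattice of $S$, and let $V=\operatorname{Hom}(\Lambda,\RR)$. An automorphism $\alpha$ of $S$ acts on $V$, and we use the same letter for this action.

We write elements of $k[T]=k[B][\Lambda]$ as $F=\sum F_\gamma\chi^\gamma$. An element with a single term is \emph{homogeneous}, as is an ideal generated by such elements. For $w\in V$ and $F\ne0$, put
\[
\deg_wF=\max_{F_\gamma\ne0}\langle w,\gamma\rangle,
\qquad
\ini_wF=\sum_{\langle w,\gamma\rangle=\deg_wF}F_\gamma\chi^\gamma .
\]
The map $\ini_w$ is multiplicative, so it extends to $k(T)^*$. For an ideal $I$, we let $\ini_wI$ be the ideal generated by the initial forms of its elements. We use two standard facts \cite[\S\S2.4--2.6]{MSt}.
\begin{enumerate}
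\item[(G1)] There is a finite set $\Gcal\subset I$ such that $\ini_w\Gcal$ generates $\ini_wI$ for every $w\in V$.
\item[(G2)] The zero set of $\ini_wI$ has dimension at most that of the zero set of $I$. If $I$ is prime, then each of its components has exactly that dimension.
\end{enumerate}
A \emph{wall} of $\Gcal$ is a hyperplane $\langle\,\cdot\,,\gamma-\gamma'\rangle=0$, where $\gamma\ne\gamma'$ occur in the same element of $\Gcal$. Off the walls, $\ini_wI$ is homogeneous and depends only on the chamber containing $w$.

\begin{definition}\label{def:type}
Let $D\subset V$ be a non-empty open convex cone, and let $\alpha\in\operatorname{Aut}(S)$. We say that $f$ has \emph{type $(D,\alpha)$} if there is a birational map $f_0$ of $T$ with $f_0(sz)=\alpha(s)f_0(z)$ for $s\in S$, such that:
\begin{enumerate}
\item[(i)] The coordinates of $f$ can be written as $p_i/q_i$ with $p_i,q_i\in k[T]$, where $\ini_wp_i$ and $\ini_wq_i$ do not depend on $w\in D$, and their quotients are the coordinates of $f_0$.
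\item[(ii)] The same holds for $f^{-1}$ and $f_0^{-1}$ on the cone $\alpha D$.
\end{enumerate}
The \emph{residual map} $\bar f$ is the birational map that $f_0$ induces on $B=T/S$.
\end{definition}

For such a map we have
\begin{equation}\label{eq:in}
\ini_w(f^*F)=f_0^*(\ini_{\alpha w}F)
\quad\text{for all $w\in D$ and $F\in k(T)^*$.}
\end{equation}
Indeed, for a monomial this is the definition, and $\deg_w(f^*F)=\deg_{\alpha w}F$. For a sum of monomials the top terms cannot cancel, because $f_0^*$ is injective. It follows from \eqref{eq:in} that if $g$ has type $(D',\alpha')$, then $g\circ f$ has type $(D\cap\alpha^{-1}D',\alpha'\alpha)$ when that cone is non-empty, and $(g\circ f)_0=g_0\circ f_0$.

The initial forms in Definition~\ref{def:type}(i,ii) are homogeneous, since $D$ is open. Let $B^\circ\subset B$ be the open set on which none of their coefficients vanishes. Both $\bar f$ and $\bar f^{-1}$ are regular on $B^\circ$. A scheme point $b\in B$ is \emph{good} if $\bar f^n(b)\in B^\circ$ for all $n\ge0$.

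\begin{definition}
A map of type $(D,\alpha)$ is \emph{wide} if the following hold:
\begin{enumerate}
\item[(W1)] The eigenvalues of $\alpha$ are distinct. None of them, and no quotient of two different ones, is a root of unity.
\item[(W2)] There are open convex cones $\Omega^+$ and $\Omega^-$ with
\[
\alpha\Omega^+\subset\Omega^+\subset D
\quad\text{and}\quad
\alpha^{-1}\Omega^-\subset\Omega^-\subset\alpha D.
\]
\item[(W3)] The cone $\Omega^+$ meets both $\Omega^-$ and $-\Omega^-$.
\end{enumerate}
\end{definition}

Finally, we put
\begin{equation}\label{eq:L}
L=\bigcap_{n\ge0}(f^n)^*k(B)\subset k(T).
\end{equation}
The fields $L\subset f^*L$ are algebraically closed in $k(T)$ and have the same transcendence degree, so $f^*L=L$. For $\varphi\in L$, both $\varphi$ and $f^*\varphi$ are their own initial forms, so \eqref{eq:in} gives $f^*\varphi=\bar f^*\varphi$. Thus $L$ is a common factor of $f$ and $\bar f$. If $f$ is primitive, then $L=k$.

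\begin{theorem}\label{thm:main}
A wide map $f$ has the strong propagation property in each of the following cases\textup:
\begin{enumerate}
\item[(1)] $L=k$.
\item[(2)] The residual map is monomial, and $f$ is not fibered.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:iterate}
If $f^e$ is fibered, then so is $f$, as one sees by taking symmetric functions. If $f^e$ has the strong propagation property, then so does $f$: add the complement of $\Iso(f)$ to $Y$, and then add the first $e-1$ preimages.
\end{remark}

\section{Periodic Subvarieties}\label{sec:rigid}

A \emph{cycle} is a periodic sequence $(Z_j)_{j\in\ZZ}$ of irreducible closed subvarieties of $T$ such that $f(Z_j\cap\Iso(f))$ is dense in $Z_{j+1}$. We write $I_j$ for the ideal of $Z_j$, and $\gp_b\subset k[B]$ for the ideal of a point $b\in B$.

\begin{theorem}\label{thm:rigid}
Let $f$ be wide, and let $(Z_j)$ be a cycle. Suppose that there is a good point $\xi\in B$ such that $\ini_wI_0\subset\gp_\xi k[T]$ for all $w$ in a non-empty open subset of $\Omega^+$. Then there is a good periodic point $b\in B$ such that
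\[
Z_j=S\times\overline{\{\bar f^j(b)\}}\quad\text{for all $j\ge0$.}
\]
\end{theorem}

\begin{proof}
Choose a set as in (G1) for each of the finitely many ideals $I_j$, and let $\Hcal$ be the finite collection of all their walls. For $b\in B$, put
\[
\Rcal_b=\Ocal_{B,b}[\Lambda],
\qquad
J_j(w,b)=(\ini_wI_j)\Rcal_b=\ini_w(I_j\Rcal_b).
\]
If $b$ and $\bar f(b)$ lie in $B^\circ$, then $f_0^*:\Rcal_{\bar f(b)}\to\Rcal_b$ is an isomorphism that matches homogeneous elements. We claim that
\begin{equation}\label{eq:transport}
f_0^*J_{j+1}\bigl(\alpha w,\bar f(b)\bigr)=J_j(w,b)\quad\text{for $w\in D$.}
\end{equation}
If $F\in I_{j+1}$, then $(\prod p_iq_i)^e f^*F\in I_j$ for large $e$. By \eqref{eq:in}, its initial form is $f_0^*(\ini_{\alpha w}F)$ times a unit of $\Rcal_b$. This gives one inclusion, and the same argument for $f^{-1}$ gives the other.

\Step{1}{A periodic component}
Choose $w_0$ in the given open set so that no $\alpha^nw_0$ lies on a wall. The zero set of $\ini_{w_0}I_0$ is $S$-invariant and contains $S\times\{\xi\}$. Let $S\times\overline{\{b\}}$ be a component containing $S\times\{\xi\}$. The point $b$ specializes to $\xi$, so it is good. Put $b_n=\bar f^n(b)$.

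By \eqref{eq:transport}, the variety $S\times\overline{\{b_n\}}$ is a component of the zero set of $\ini_{\alpha^nw_0}I_n$. Only finitely many initial ideals occur, so the sequence $b_n$ repeats. Applying $\bar f^{-1}$ shows that $b$ is periodic. Hence $b_n\in B^\circ$ is defined for every $n\in\ZZ$.

Write $J(w)=J_0(w,b)$. Let $\Omega$ be obtained from $\Omega^+\cup\Omega^-$ by deleting the pairwise intersections of distinct walls. The two cones meet, and the deleted set has codimension at least two, so $\Omega$ is connected.

\Step{2}{$J(w)$ is homogeneous for all $w\in\Omega$}
Suppose that this fails at $w$. Then $w$ lies on exactly one wall $H$, and $J(w')=J(w)$ for all $w'\in H$ near $w$. Assume first that $w\in\Omega^+$. By \eqref{eq:transport}, the ideal $J_n(\alpha^nw',b_n)$ is not homogeneous for any such $w'$ and any $n\ge0$, so $\alpha^nw'$ lies on a wall. Therefore $\alpha^nH\in\Hcal$ for all $n\ge0$. If $w\in\Omega^-$, then the same reasoning applies to $n\le0$.

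In both cases a power of $\alpha$ preserves $H$. A primitive element of $\Lambda$ that defines $H$ is then an eigenvector of this power with eigenvalue $\pm1$, contrary to (W1).

\Step{3}{$J(w)$ does not depend on $w\in\Omega$}
Fix $w\in\Omega$. By Step~2, $J(w)=\mathfrak a[\Lambda]$ for an ideal $\mathfrak a=(g_1,\dots,g_t)$ of $\Ocal_{B,b}$. Choose
\begin{equation}\label{eq:lift}
F_i=g_i+e_i\in I_0\Rcal_b\quad\text{with}\quad\deg_we_i<0.
\end{equation}
For $w'$ near $w$ we still have $\deg_{w'}e_i<0$, so $J(w)\subset J(w')$. Conversely, for $G$ in our finite subset of $I_0$ and $w'$ near $w$, the form $\ini_{w'}G$ is a sum of homogeneous terms of $\ini_wG$, so it lies in $J(w)$. Thus $J(w)$ is locally constant, and hence constant. Taking $w=w_0$, we see that the radical of $\mathfrak a$ is the maximal ideal of $\Ocal_{B,b}$.

\Step{4}{Division with remainder}
Choose a $k$-linear complement $\mathfrak c$ of $\mathfrak a$ in $\Ocal_{B,b}$. Call a formal sum $\sum c_\gamma\chi^\gamma$ with $c_\gamma\in\Ocal_{B,b}$ \emph{$w$-convergent} if it has only finitely many terms of $w$-degree above any given bound. These sums form the completion of $\Rcal_b$ for $\deg_w$. Let $\widehat I_w$ be the closure of $I_0\Rcal_b$ in this ring. For $w\in\Omega$, the initial form of any non-zero element of $\widehat I_w$ lies in $\mathfrak a[\Lambda]$.

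Let $g\in\mathfrak a$ and $w\in\Omega$. We claim that there is a unique $w$-convergent sum $r_w$ with coefficients in $\mathfrak c$ such that
\[
g-r_w\in\widehat I_w .
\]
Uniqueness holds because the initial form of the difference of two such sums would have its coefficients in $\mathfrak a\cap\mathfrak c=0$. For existence we use \eqref{eq:lift}. Start with $E_0=g$. Given $E_\nu\in\Rcal_b$, decompose each coefficient to write
\[
E_\nu=\sum_ic_{i\nu}g_i+\rho_\nu,
\]
where $\rho_\nu$ has coefficients in $\mathfrak c$ and only exponents of $E_\nu$ occur. Put $E_{\nu+1}=-\sum_ic_{i\nu}e_i$, so that
\[
E_\nu=\sum_ic_{i\nu}F_i+\rho_\nu+E_{\nu+1}.
\]
Each exponent of $E_\nu$ is a sum of $\nu$ exponents of the $e_i$, and $\rho_0=0$. So $r_w=\sum\rho_\nu$ converges and has the required property, and all of its terms have negative $w$-degree.

The very same sums converge for every $w'$ near $w$. By uniqueness, the formal sum $r_w$ is locally constant in $w$, so it is constant on $\Omega$. By (W3), the set $\Omega$ contains two opposite vectors, and no exponent has negative degree for both. Therefore $r_w=0$, that is, $\mathfrak a\subset\widehat I_w$.

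\Step{5}{Conclusion}
Let $g\in\mathfrak a\cap k[B]$. Then $I_0+(g)\subset\widehat I_{w_0}$, so the initial ideal of $I_0+(g)$ vanishes on $S\times\overline{\{b\}}$. By (G2), this variety has dimension $\dim Z_0$, and hence so does $Z_0\cap\{g=0\}$. Thus $g$ vanishes on $Z_0$. The radical of $\mathfrak a\cap k[B]$ is $\gp_b$, so $Z_0\subset S\times\overline{\{b\}}$, and the dimensions force equality. Replacing $(w_0,b)$ by $(\alpha^jw_0,b_j)$ gives the result for $Z_j$.
\end{proof}

\section{$p$-adic Orbits}\label{sec:padic}

We use a consequence of Hrushovski's twisted Lang--Weil theorem, due to Fakhruddin \cite{Fakh} and Amerik \cite{Amerik}.
\begin{enumerate}
\item[(H)] For a dominant rational self-map of a variety over $\overline{\mathbb F}_p$, every non-empty open set contains the whole orbit of some periodic point.
\end{enumerate}

\begin{proposition}\label{prop:escape}
Let $f$ be wide. There are a prime $p$, an embedding $k\subset\Qbar_p$, and a non-empty open set $\Ucal\subset T(\Qbar_p)$ with the following property. Every $P\in\Ucal\cap T(k)$ is admissible, and the components of its orbit closure form a cycle $(Z_j)$, with $P\in Z_0$, to which Theorem~\ref{thm:rigid} applies.
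\end{proposition}

\begin{proof}
Take $p$ so large that the polynomials in Definition~\ref{def:type} have integral coefficients, $B^\circ$ has non-empty reduction, and $\bar f$ reduces to a birational map. By (H), there is a point $\beta\in B(\overline{\mathbb F}_p)$ whose orbit stays in $B^\circ$. Define $\trop(s)\in V$ by $|\chi^\gamma(s)|=p^{\langle\trop(s),\gamma\rangle}$. Let $\Ucal$ consist of the points $(s,b)$ such that $b$ reduces to $\beta$, and $\trop(s)$ lies in $\Omega^+$ and is a cyclic vector for $\alpha$. Cyclic vectors are dense by (W1), so $\Ucal$ is non-empty.

Let $P=(s,b)\in\Ucal\cap T(k)$, and let $a=\trop(s)$. The initial term of each $p_i$ and $q_i$ strictly dominates the others at $P$, since its coefficient is a unit at $b$. Hence
\[
f(P)=\alpha(s)\cdot f_0(1,b)\cdot\epsilon,
\]
where $f_0(1,b)$ has unit coordinates and $\epsilon$ reduces to $1$. The initial terms for $f^{-1}$ likewise dominate at $f(P)$, so $P\in\Iso(f)$. By induction $P$ is admissible, and $f^n(P)=(s_n,b_n)$, where $\trop(s_n)=\alpha^na$ and $b_n$ reduces to $\bar f^n(\beta)$. Lemma~\ref{lem:closure} gives a cycle $(Z_j)$, say of period $r$, with $f^n(P)\in Z_n$.

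Let $0\ne\gamma\in\Lambda$. The sequence $\langle\alpha^na,\gamma\rangle$ is a linear recurrence of rational numbers with bounded denominators, and it is non-zero because $a$ is cyclic. By (W1) and the Skolem--Mahler--Lech theorem, it takes each value only finitely often. Therefore
\begin{equation}\label{eq:infty}
\bigl|\langle\alpha^na,\gamma\rangle\bigr|\longrightarrow\infty .
\end{equation}

Choose $\Gcal\subset I_0$ as in (G1). The $b_n$ are integral points of $B$ over a fixed finite extension of $\QQ_p$. So there is an infinite sequence of multiples $n$ of $r$ along which $b_n$ converges to a point $\xi$ and $\alpha^na$ stays in one chamber $W$ of $\Gcal$. The reduction of $\xi$ is in the orbit of $\beta$, so $\xi$ defines a good point of $B$.

Let $G\in\Gcal$ have initial form $G_\gamma\chi^\gamma$ on $W$. Divide the equation $G(s_n,b_n)=0$ by $\chi^\gamma(s_n)$ and pass to the limit. By \eqref{eq:infty} we obtain $G_\gamma(\xi)=0$. Hence $\ini_wI_0\subset\gp_\xi k[T]$ for all $w\in W\cap\Omega^+$.
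\end{proof}

The next result holds for every birational map. It combines Amerik's periodic residue discs \cite{Amerik} with a comparison of $p$-adic dimensions in the manner of \cite[\S7]{PS}. Working over a proper extension of $\QQ_\ell$ lets us avoid the orbit of an entire hypersurface.

\begin{proposition}\label{prop:avoid}
Let $f$ be any birational map of $T$, and let $\ell$ be a sufficiently large prime. There is a number field $K_0$ such that every number field $K\supset K_0$ has a place $v\mid\ell$ with the following property. For every proper closed set $Y\subset T$, there is a non-empty open subset of $T(K_v)$ whose points $P$ are fully admissible and satisfy $f^n(P)\notin Y$ for all $n\in\ZZ$.
\end{proposition}

\begin{proof}
Spread out the open immersion $f:\Iso(f)\to T$. By (H), its reduction at a place above $\ell$ has a periodic orbit inside $\Iso(f)$. Choose $K_0$ so that this orbit is defined over the residue field and the completion is larger than $\QQ_\ell$. Let $v$ extend this place, let $\varpi$ be a uniformizer, and put $d=[K_v:\QQ_\ell]\ge2$.

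Identify the residue disc of one point of the periodic orbit with $\Delta=\Ocal_v^N$. Its points are fully admissible. An iterate of $f$ acts on $\Delta$ by integral convergent power series, which reduce modulo $\varpi$ to an invertible affine map. If such a map satisfies $g\equiv\mathrm{id}\pmod{\varpi^a}$ with $a\ge1$, then $g^\ell\equiv\mathrm{id}$ modulo $(\varpi^{2a},\ell\varpi^a)$. So there is an iterate $g=f^e$ of $f$ that preserves $\Delta$ and satisfies $g^{\ell^j}\equiv\mathrm{id}\pmod{\ell^j}$ for all $j$.

We may assume that $Y$ is defined over $K$. Let $Y'$ be the set of $P\in\Delta$ with $f^i(P)\in Y$ for some $0\le i<e$. It is a closed $\QQ_\ell$-analytic set of dimension at most $d(N-1)$, so it meets $O(\ell^{jd(N-1)})$ residue classes modulo $\ell^j$ \cite[Th\'eor\`eme~8]{Serre}. Hence $\bigcup_{n\in\ZZ}g^n(Y')$ meets $O(\ell^{j(dN-d+1)})$ of the $\ell^{jdN}$ classes. Since $d\ge2$, some class is missed when $j$ is large.
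\end{proof}

\section{Dense Orbits}\label{sec:dense}

Before proving Theorem~\ref{thm:main}, we show that an $S$-invariant cycle is pulled back from the factor \eqref{eq:L}.

\begin{lemma}\label{lem:saturate}
There are a dense open set $U\subset T$ and a dominant morphism $\psi:U\to Q$ with $k(Q)=L$ such that, for every cycle $(Z_j)$ of $S$-invariant subvarieties, $Z_0\cap U$ is a union of fibers of $\psi$.
\end{lemma}

\begin{proof}
Pull back the vector fields of the $S$-action by the maps $f^n$, $n\ge0$. Let $\Fcal$ be the foliation spanned by these fields and their iterated brackets. Finitely many values of $n$ suffice, and the field of rational first integrals of $\Fcal$ is $L$.

Let $z\in T(\CC)$ be general. By Chow's accessibility theorem \cite{Chow}, a suitable composition of local flows of our fields, applied to $z$, stays in the leaf of $z$ and fills an open part of it. Each flow has the form $z\mapsto f^{-n}(s\cdot f^n(z))$ with $s\in S$ near $1$. The composition is thus the restriction of a rational map from a power of $S$ to $T$, whose generic rank is $\rank\Fcal$. So the Zariski closure of the leaf has dimension $\rank\Fcal$. The closure of a very general leaf has codimension $\operatorname{trdeg}_kL$ by \cite{Bonnet}. It follows that $\Fcal$ is the foliation by the fibers of the rational map $\psi$ defined by $L$.

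Recall that $L$ is algebraically closed in $k(T)$. Choose $U$ so that $\psi$ is smooth with irreducible fibers, the finitely many iterates that we need are open immersions on $U$, and our fields and their brackets span $\ker d\psi$ at every point of $U$. If each $Z_n$ is $S$-invariant, then all of these fields are tangent to $Z_0\cap U$, which is therefore a union of fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p$ and $\Ucal$ from Proposition~\ref{prop:escape}, and take $\ell\ne p$ and $K_0$ from Proposition~\ref{prop:avoid}. Let $K\supset K_0$ be a field of definition for all of our data such that $\Ucal$ has a point over the $p$-adic completion of $K$. This field does not depend on $Y$.

Given $Y$, we use weak approximation to choose $P\in T(K)$ in $\Ucal$, in the open set of Proposition~\ref{prop:avoid}, and in the set $U$ of Lemma~\ref{lem:saturate}. We remain free to shrink $U$ and to impose conditions at finitely many other places. The full orbit of $P$ misses $Y$, and we must make its forward orbit dense. Let $Z_0\ni P$ be as in Proposition~\ref{prop:escape}. By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:saturate}, it suffices to prove that $\psi(Z_0\cap U)$ is dense in $Q$.

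\Case{1}{$L=k$}
Here $Q$ is a point, so there is nothing more to prove.

\Case{2}{$\bar f$ is monomial and $f$ is not fibered}
Let $\Pi$ be the group of characters of $B$ that are fixed by some iterate of $\bar f$. Let $H\subset B$ be their common kernel, and let $\rho:T\to B/H$ be the projection. A single iterate $\bar f^e$ fixes all of $\Pi$.

We claim that the elements of $\Pi$ are linearly independent over $L$. Otherwise, take a shortest relation $\sum\varphi_i\chi_i=0$ with $\varphi_1=1$, apply $\bar f^e$, and subtract. Since $\bar f^*=f^*$ on $L$, every $\varphi_i$ is $f^e$-invariant, and hence constant by Remark~\ref{rem:iterate}. This contradicts the independence of characters over $k$. Thus $(\psi,\rho):U\to Q\times B/H$ is dominant. For $P$ in a dense open set, the fiber of $\rho$ through $P$ therefore dominates $Q$. It remains to put this fiber inside $Z_0$.

Let $\Gamma\subset K^*$ be generated by the coefficients of $\bar f$, and write $P=(s,c)$. Pick $\dim B$ new places $v_i$ at which $\Gamma$ consists of units, and require the coordinates of $c$ to satisfy $\ord_{v_i}(c_j)=\delta_{ij}$. Then no non-trivial character of $B$ maps $c$ into $\Gamma$.

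Theorem~\ref{thm:rigid} gives $Z_0=S\times W$, where $W$ contains $c$ and is invariant under an iterate of $\bar f$. The orbit of $c$ under this iterate lies in a finitely generated subgroup of $B$, so by Laurent's theorem \cite{Laurent} its closure is a finite union of translates of subtori. By Lemma~\ref{lem:closure}, one of them, say $cH'\subset W$, contains $c$ and is invariant under some $\bar f^n$ with $n\ge1$.

Let $\chi$ be a character that is trivial on $H'$. Write $\chi\circ\bar f^n=\kappa\chi'$, with $\kappa\in\Gamma$ and $\chi'$ a character. Then $\kappa\chi'(c)=\chi(c)$, which forces $\chi'=\chi$ and $\kappa=1$. So $\chi\in\Pi$. Hence $H\subset H'$, and $Z_0$ contains the fiber $S\times cH$ of $\rho$.
\end{proof}

\section{Multiplicative H\'enon Maps}\label{sec:henon}

For $t\in\GG$ we write $t^u=(t^{u_1},\dots,t^{u_m})$. We say that $R$ \emph{descends modulo} a subtorus $G\subset\GG^m$ if $R(gy)/R(y)\in G$ for all $g\in G$ and general $y$.

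\begin{theorem}\label{thm:henon}\leavevmode
\begin{enumerate}
\item[(a)] A composition $f$ of multiplicative H\'enon maps of degrees $d_1,\dots,d_r\ge2$, not all equal to $2$, is wide. If $f$ is primitive, or if all of the $R_i^{\rm top}$ are monomials and $f$ is not fibered, then $f$ has the strong propagation property.
\item[(b)] Let $R$ have degree $d\ge3$, and suppose that $R$ descends modulo no proper subtorus containing $\{t^u\}$. Then $h_R$ has the strong propagation property. This applies to the maps in Theorem~\textup{\ref{thm:intro}(b)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) relies on Lemma~\ref{lem:descend}, which is proved afterwards.

\noindent(a) Take $S=\{(s^u,t^u)\}$, so that $V=\RR^2$ with coordinates $(t_0,t_1)$. We have $h_R^{-1}(x,y)=(R(x)/y,x)$. If $R$ has degree $d$, then $h_R$ has type $(D,\alpha)$ with
\[
D=\{t_1>0\},\qquad\alpha(t_0,t_1)=(t_1,dt_1-t_0),\qquad(h_R)_0=h_{R^{\rm top}}.
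\]

For the composition, list the $d_n$ in the order in which the maps are applied, and extend them periodically to $n\in\ZZ$. Extend $(t_0,t_1)$ by the rule
\[
t_{n+1}=d_nt_n-t_{n-1}.
\]
Then $f$ has type $(D,\alpha)$ with $D=\{t_1,\dots,t_r>0\}$ and $\alpha(t_0,t_1)=(t_r,t_{r+1})$. Condition (W2) holds for
\begin{equation}\label{eq:cones}
\begin{aligned}
\Omega^+&=\text{interior of }\{t_n>0\text{ for all }n\ge1\},\\
\Omega^-&=\text{interior of }\{t_n>0\text{ for all }n\le0\}.
\end{aligned}
\end{equation}

If $t_n>0$ and $t_n\ge t_{n-1}$, then $t_{n+1}\ge(d_n-1)t_n\ge t_n$. So when $(t_0,t_1)=(\pm1,1)$, the terms $t_1,t_2,\dots$ are positive and non-decreasing, and they grow exponentially. For some $n$ we then have $t_1,\dots,t_n>0$ and $t_n>t_{n-1}$, which is an open condition that makes all later terms positive. Hence $(\pm1,1)\in\Omega^+$, and symmetrically $(1,\pm1)\in\Omega^-$. This proves (W3). The exponential growth shows that $\alpha\in\operatorname{SL}_2(\ZZ)$ is hyperbolic, which is (W1).

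If the $R_i^{\rm top}$ are monomials, then $\bar f$ is monomial. The rest of (a) follows from Theorem~\ref{thm:main}.

\noindent(b) Apply Lemma~\ref{lem:descend} to the field $L$. Its elements are $S$-invariant, so $G$ contains $\{t^u\}$. Our hypothesis forces $G=\GG^m$, so $L=k$, and Theorem~\ref{thm:main}(1) applies.

Finally, let $R$ be as in Theorem~\ref{thm:intro}(b), and let $u=(1,\dots,1)$. Suppose that $R$ descends modulo a proper subtorus $G\supset\{t^u\}$, and let $y^c$ be a non-trivial character that is trivial on $G$. Then $\prod R_i^{c_i}$ is invariant under scaling. So is each component of its divisor, which makes $R_i$ homogeneous whenever $c_i\ne0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $R$ be arbitrary, and let $M$ be a field with $k\subset M\subset k(x,y)$ and $h_R^*M=M$. Let $G$ be the identity component of the group
\[
G'=\bigl\{g\in\GG^m:\varphi(gx,y)=\varphi(x,y)\text{ for all }\varphi\in M\bigr\}.
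\]
Then $G\times G$ acts trivially on $M$, and $R$ descends modulo $G$.
\end{lemma}

\begin{proof}
We have
\[
h_R(gx,y)=(1,g^{-1})\,h_R(x,y),\qquad
h_R(x,gy)=\Bigl(g,\frac{R(gy)}{R(y)}\Bigr)h_R(x,y).
\]
The first identity shows that $(1,g)$ acts trivially on $M$ if and only if $g\in G'$. The second then gives
\[
\varphi\Bigl(x,\frac{R(gx)}{R(x)}\,y\Bigr)=\varphi(x,y)
\quad\text{for all $\varphi\in M$ and $g\in G$.}
\]
The common stabilizer of the functions $\varphi(x,\cdot\,)$ is a closed subgroup of $\GG^m$ over $k(x)$. It is cut out by characters, so it is the base change of $G'$. Thus the rational map $(g,x)\mapsto R(gx)/R(x)$ on $G\times\GG^m$ takes values in $G'$. Its source is irreducible and its value at $g=1$ is $1$, so it takes values in $G$.
\end{proof}

\section{$Y$-Systems}\label{sec:Y}

The $Y$-system of a Cartan matrix of finite type is periodic, as Zamolodchikov conjectured and Fomin and Zelevinsky proved \cite{FZ}. Indefinite type behaves in the opposite way.

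\begin{theorem}\label{thm:Y}
Let $A$ be as in Theorem~\textup{\ref{thm:intro}(c)}, let $R_i=\prod_j(1+y_j)^{a_{ij}}$, and let $f=h_R$. Then $f$ is fibered if and only if $\det A=0$. If $\det A\ne0$, then $f$ has the strong propagation property.
\end{theorem}

\begin{proof}
The matrix $A$ is non-negative and irreducible. Its eigenvalues are real because it is symmetrizable, and its Perron eigenvalue satisfies $\sigma>2$ because $C$ is indefinite. Put $\tau=\sigma^2$. The $\tau$-eigenspace of $A^2$ is defined over $\QQ(\tau)$ and contains a positive vector, so it contains a positive vector $u\in\QQ(\tau)^m$. The vector $Au$ is also positive.

Let $V_0\subset\RR^m$ be the rational subspace spanned by the Galois conjugates of $u$. On $V_0$, the matrix $A^2$ has each conjugate of $\tau$ as a simple eigenvalue. Let $S=S_0\times S_1$ be the subtorus with cocharacter space $V=V_0\oplus AV_0$. We first show that $f^2$ is wide.

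Extend $(t_0,t_1)\in V$ by $t_{n+1}=At_n-t_{n-1}$, and read inequalities coordinatewise. If $t_1>0$, then $1+y_j$ has initial form $y_j$. If also $t_2>0$, then $x_j+R_j(y)$ has the same initial form as $R_j(y)$. The analogous statements hold for the inverse. So $f^2$ has type $(D,\alpha)$ with
\[
D=\{t_1,t_2>0\},\qquad\alpha(t_0,t_1)=(t_2,t_3),
\]
and $(f^2)_0$ is the square of the monomial map $(x,y)\mapsto(y,y^A/x)$. In particular the residual map is monomial. Define $\Omega^\pm\subset V$ by \eqref{eq:cones}, so that (W2) holds.

The characteristic polynomial of $\alpha$ is
\[
\prod_{\tau'}\bigl(X^2-(\tau'-2)X+1\bigr),
\]
where $\tau'$ runs over the conjugates of $\tau$, all of which lie in $[0,\tau]$. Let $\lambda>1$ and $\lambda^{-1}$ be the roots for $\tau'=\tau$. All other roots have absolute value strictly between these two. Every eigenvalue is a Galois conjugate of $\lambda$ or $\lambda^{-1}$, so it is simple and is not a root of unity. If two different eigenvalues had a root of unity as their quotient, then conjugation would produce a second eigenvalue of absolute value $\lambda^{\pm1}$. This proves (W1).

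Now take $w=(e_0u,\,e_1\sigma^{-1}Au)$. Then $t_n$ equals $e_nu$ for even $n$ and $e_n\sigma^{-1}Au$ for odd $n$, where $e_{n+1}=\sigma e_n-e_{n-1}$. For $(e_0,e_1)=(\pm1,1)$, the numbers $e_1,e_2,\dots$ are positive and unbounded, so $\lambda^{-n}\alpha^nw$ converges to a positive vector. Since the operators $\lambda^{-n}\alpha^n$ converge on $V$, all vectors near $w$ also have $t_n>0$ for every $n\ge1$. Thus $w\in\Omega^+$. In the same way $(e_0,e_1)=(1,\pm1)$ gives vectors in $\Omega^-$. This proves (W3), so $f^2$ is wide.

If $\det A=0$, choose a non-zero row vector $c\in\ZZ^m$ with $cA=0$. Then $x^c+x^{-c}+y^c+y^{-c}$ is $f$-invariant.

Suppose that $\det A\ne0$, and let $M$ be the field of $f$-invariant functions. By Proposition~\ref{prop:escape} and Theorem~\ref{thm:rigid}, the orbit closure of $P$ contains $S\cdot P$ for a Zariski dense set of points $P$. So the elements of $M$ are $S$-invariant, and the subtorus $G$ of Lemma~\ref{lem:descend} contains $S_0$. Since $u$ is positive, $G$ preserves none of the divisors $\{y_j=-1\}$. If the character $y^c$ is trivial on $G$, then
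\[
R(y)^c=\prod_j(1+y_j)^{(cA)_j}
\]
is $G$-invariant, so $cA=0$ and $c=0$. Hence $G=\GG^m$ and $M=k$. Thus $f$ is not fibered, and Theorem~\ref{thm:main}(2) and Remark~\ref{rem:iterate} complete the proof.
\end{proof}

\appendix
\section{Components of Orbit Closures}\label{app}

\begin{lemma}\label{lem:closure}
Let $P$ be an admissible point for a birational map $f$. The irreducible components of the closure of its forward orbit form a cycle $(Z_j)$ with $f^n(P)\in Z_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The closures of the tails $\{f^i(P):i\ge n\}$ decrease, so they stabilize to a closed set $Z$. Each component of $Z$ contains points of the orbit, so it meets $\Iso(f)$, and $f(Z\cap\Iso(f))$ is dense in $Z$. Hence $f$ permutes the components. If $f$ carries the component $Z'$ to $Z''$ and $f^{n+1}(P)\in Z''$, then $f^n(P)\in Z'$, because $f$ is a local isomorphism at $f^n(P)$. Working backward, we find a component $Z_0$ that contains $P$. Its cycle contains the whole orbit.
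\end{proof}

\end{document}
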